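\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dn}{(-\Delta)^{\frac n2}}
\newcommand{\Ln}{L_{\frac n2}(\rn)}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the classification theorem\\ for singular Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hyder, Mancini and Martinazzi on the finite volume solutions of
$$\Dn u=|x|^{n\alpha}e^{nu}\quad\text{on }\rn,$$
for all $n\ge2$ and $\alpha>-1$. The behaviour at infinity follows from one elementary pointwise inequality, applied twice. The volume of normal solutions is computed without any information on their decay.
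\end{abstract}

\section{Introduction}

This note concerns the structure of the solutions to
\begin{equation}\label{P}
\Dn u=|x|^{n\alpha}e^{nu}\quad\text{on }\rn,\qquad \Lambda:=\int_{\rn}|x|^{n\alpha}e^{nu}\,dx<\infty,
\end{equation}
where $n\ge 2$ and $\alpha>-1$. Put $\Lambda_1:=(n-1)!\,|S^n|$ and $\gamma_n:=\Lambda_1/2$. The function $w=u+\alpha\log|x|$ satisfies $\Dn w=e^{nw}-\alpha\gamma_n\delta_0$, so $e^{2w}|dx|^2$ is a metric of volume $\Lambda$ and constant $Q$-curvature with a conical singularity at the origin.

We work with weak solutions. For $\vp$ in the Schwartz space $\mathcal S(\rn)$, the function $\Dn\vp$ is defined by the Fourier multiplier $|\xi|^n$. It has the standard properties (see e.g.\ \cite{Hy})
\begin{equation}\label{fund}
|\Dn\vp|\le \frac{C}{1+|x|^{2n}},\qquad \int_{\rn}\log\Big(\frac{1}{|x-y|}\Big)\Dn\vp(x)\,dx=\gamma_n\vp(y),
\end{equation}
and its integral is zero. Let $\Ln$ be the space of functions $h$ with $h/(1+|x|^{2n})\in L^1(\rn)$. The following notion of solution is the one used in \cite{HMM}.

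\begin{defn}\label{sol}
For $g\in L^1(\rn)$, the equation $\Dn u=g$ means that
$$\int_{\rn}u\,\Dn\vp\,dx=\int_{\rn}g\vp\,dx$$
for all test functions $\vp$. Here $u\in L^1_{\loc}(\rn)$ and $\vp\in C_c^\infty(\rn)$ if $n$ is even, while $u\in\Ln$ and $\vp\in\mathcal S(\rn)$ if $n$ is odd.
\end{defn}

For $n=2$ the solutions of \eqref{P} are known explicitly \cite{CL,PT}. In higher dimension and for $\alpha=0$ their structure was determined in \cite{Lin,WX,Mar,JMMX,Hy}. The general case is due to Hyder, Mancini and Martinazzi, and our purpose is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{HMM}}]\label{main}
Let $n\ge2$ and $\alpha>-1$. Given a solution $u$ of \eqref{P}, set
\begin{equation}\label{defv}
v(x):=\frac1{\gamma_n}\int_{\rn}\log\Big(\frac{1+|y|}{|x-y|}\Big)|y|^{n\alpha}e^{nu(y)}\,dy,\qquad \beta:=\frac{\Lambda}{\gamma_n}.
\end{equation}
Then $p:=u-v$ is a polynomial of degree at most $n-1$, it is bounded from above, and
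\begin{equation}\label{asymp}
\lim_{|x|\to\infty}\frac{v(x)}{\log|x|}=-\beta.
\end{equation}
If $u$ is normal, that is, if $p$ is constant, then $\Lambda=\Lambda_1(1+\alpha)$.
\end{thm}

The main difficulty is the upper bound in \eqref{asymp}. The proof in \cite{HMM} begins with a regularity theorem, an estimate of Lin \cite{Lin} and bounds for $e^{qv}$ on small balls, which settle the case $\alpha<\beta$. For $\alpha\ge\beta$ it continues with a Campanato estimate of variable exponent $1/\log|x|$, which is then turned into a H\"older estimate. K\"onig and Laurain \cite[Section 2]{KL} follow the same route for general isolated singularities. They also propose a shorter one, which is complete for $n=3,4$ and otherwise depends on a conjecture about polynomials. Huang, Ye and Zhou \cite[Theorem 2.2]{HYZ} prove \eqref{asymp} directly when the right-hand side of the equation obeys a pointwise polynomial bound, but no such bound is given in \eqref{P}.

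Our proof compares $v$ with the Riesz-type potential
$$I(x):=1+\frac1{\gamma_n}\int_{\rn}\frac{|y|^{n\alpha}e^{nu(y)}}{|x-y|}\,dy.$$
The concavity of the logarithm gives, for every $\ve>0$,
\begin{equation}\label{key}
0\le v(x)+\beta\log(1+|x|)\le 2\ve\log(1+|x|)+\ve\log I(x)+C_\ve .
\end{equation}
Once $p$ is known to be bounded above, we use \eqref{key} twice. With one fixed $\ve$ it shows that $I$ grows at most polynomially. Since $I$ does not depend on $\ve$, we can insert this bound back into \eqref{key} and let $\ve\to0$, which yields \eqref{asymp}. There is no case distinction and no oscillation estimate, and neither Lin's estimate nor a prior regularity theorem for $u$ is needed. Inequality \eqref{key} is a pointwise form of the argument of Brezis and Merle \cite{BM}. Related inequalities are used in \cite[Lemma 3.5]{HMM} and \cite[Proposition 2.6]{GH} to estimate integrals. What we add is the second application.

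The value of $\Lambda$ comes from a Pohozaev identity, as in Xu \cite{Xu}. In \cite{HMM,LW,GH} one integrates over balls, and needs further estimates at infinity to remove the error terms. We use instead a smooth vector field and symmetrize the double integral, a device familiar from the Euler and Keller--Segel equations \cite{Sch,BDP}. Dominated convergence then suffices.

For the properties of $p$ we keep the plan of Martinazzi \cite{Mar}, also followed in \cite{HMM}. That plan relies on a theorem of Gorin \cite{Gor} from real algebraic geometry. We replace it with a short argument in linear algebra, based on the matrix method of Hanzon and Jibetean \cite{HJ}. Apart from \eqref{fund} and textbook analysis, the only result quoted without proof is Pizzetti's mean value formula, stated in Section \ref{secL}.

\paragraph{Notation} We write $B_r(x)$ for the open ball with centre $x$ and radius $r$, and $B_r:=B_r(0)$. Positive constants $C$ and $C_\ve$ may depend on the solution and vary between occurrences, but never depend on the point $x$.

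\section{Estimates for the potential}\label{secpot}

From now on $u$ is a solution of \eqref{P}. We set $f:=\gamma_n^{-1}|x|^{n\alpha}e^{nu}$ and $d\mu:=f\,dx$, so that $\mu(\rn)=\beta\in(0,\infty)$ and
$$v(x)=\int_{\rn}\log\Big(\frac{1+|y|}{|x-y|}\Big)d\mu(y),\qquad I(x)=1+\int_{\rn}\frac{d\mu(y)}{|x-y|}.$$
For the moment both functions may take the value $+\infty$. Since $n\ge2$, the integral $\int_{B_1(x)}|z-y|^{-1}dz$ is bounded uniformly in $x$ and $y$, and Tonelli's theorem gives
\begin{equation}\label{IL1}
\int_{B_1(x)}I(z)\,dz\le C\quad\text{for all }x\in\rn.
\end{equation}

\begin{lem}\label{lemkey}
For every $\ve>0$ there is $C_\ve$ such that \eqref{key} holds for all $x\in\rn$.
\end{lem}

\begin{proof}
We have
$$v(x)+\beta\log(1+|x|)=\int_{\rn}\log k(x,y)\,d\mu(y),\qquad k(x,y):=\frac{(1+|x|)(1+|y|)}{|x-y|}.$$
From $|x-y|\le(1+|x|)(1+|y|)$ and $1+|y|\le(1+|x|)(1+|x-y|)$ we get
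\begin{equation}\label{kernel}
1\le k(x,y)\le(1+|x|)^2\Big(1+\frac1{|x-y|}\Big).
\end{equation}
This proves the lower bound. For the upper bound we may assume $I(x)<\infty$. Choose $M=M(\ve)$ so large that $E:=\{y\in B_M: f(y)\le M\}$ satisfies $\mu(E^c)\le\ve$. Using $\log k\le k$, and \eqref{kernel} with $x$ and $y$ exchanged, we find
$$\int_E\log k(x,y)\,d\mu(y)\le M(1+M)^2\int_{B_M}\Big(1+\frac1{|x-y|}\Big)dy\le C_\ve.$$
For $s\ge0$ and $t\ge1$ one has $\log(1+s)\le\log(t+s)\le\log t+s/t$. Taking $s=|x-y|^{-1}$ and $t=I(x)$, we obtain from \eqref{kernel}
\[\int_{E^c}\log k(x,y)\,d\mu(y)\le 2\ve\log(1+|x|)+\ve\log I(x)+1.\qedhere\]
\end{proof}

By \eqref{IL1} we have $I\in\Ln$, and hence $v\in\Ln$ by \eqref{key}. Moreover $k\ge1$ implies
$$\int_{\rn}\Big|\log\Big(\frac{1+|y|}{|x-y|}\Big)\Big|\,d\mu(y)\le v(x)+2\beta\log(1+|x|)\in\Ln.$$
So Fubini's theorem applies when $v$ is integrated against $\Dn\vp$ or $\nabla\vp$. With \eqref{fund} it gives, in the sense of Definition \ref{sol} and of distributions respectively,
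\begin{equation}\label{eqv}
\Dn v=\gamma_nf,\qquad \nabla v(x)=-\int_{\rn}\frac{x-y}{|x-y|^2}\,d\mu(y).
\end{equation}

\begin{lem}\label{lemI}
If $u\le v+C$ almost everywhere, then
$$I(x)\le C\big(1+|x|^{-1}+|x|^{n\alpha}\big)\quad\text{for all }x\ne0.$$
In particular $v\in W^{1,\infty}_{\loc}(\rn\setminus\{0\})$.
\end{lem}

\begin{proof}
Inequality \eqref{key} with $\ve=\min\{\frac\beta2,\frac1{3n}\}$ gives $e^{nv}\le CI^{1/3}$. Therefore $f(y)\le C|y|^{n\alpha}I(y)^{1/3}$ almost everywhere. Split the integral defining $I(x)$ at $|x-y|=\rho:=\min\{1,|x|/2\}$. Since $|y|^{n\alpha}\le C|x|^{n\alpha}$ on $B_\rho(x)$,
$$I(x)\le1+\frac\beta\rho+C|x|^{n\alpha}\int_{B_1(x)}\frac{I(y)^{1/3}}{|x-y|}\,dy.$$
By Young's inequality the last integrand is at most $I(y)+|x-y|^{-3/2}$. Its integral is thus bounded uniformly in $x$, by \eqref{IL1} and because $\frac32<n$. The final assertion follows from \eqref{key} and $|\nabla v|\le I$.
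\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{lem}\label{lemp}
The function $p=u-v$ agrees almost everywhere with a polynomial of degree at most $n-1$ which is bounded from above.
\end{lem}

\begin{proof}
By \eqref{eqv} we have $\Dn p=0$, and the lower bound in \eqref{key} reads
\begin{equation}\label{pu}
p\le u+\beta\log(1+|x|).
\end{equation}
As $\alpha>-1$, for $|x|\ge1$ we have $u^+\le e^{nu}\le\gamma_n|x|^nf$. Hence $p^+\in\Ln$, and Lemma \ref{liou} shows that $p$ is a polynomial of degree at most $n-1$.

Now let $|x|\ge2$ and $\rho:=|x|^{-n}$. On $B_\rho(x)$ we have $|\nabla p|\le C|x|^{n-2}$, so $p\ge p(x)-C$ on this ball. By \eqref{pu},
$$\Lambda\ge\int_{B_\rho(x)}|y|^{n\alpha}e^{nu}\,dy\ge\frac1C\,|x|^{n(\alpha-\beta-n)}e^{np(x)}.$$
It follows that $p\le C\log(2+|x|)$ on $\rn$, and $p$ is bounded from above by Lemma \ref{poly}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} (completed).}
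By Lemma \ref{lemp} we may apply Lemma \ref{lemI}, which gives $I(x)\le C(1+|x|)^{n|\alpha|}$ for $|x|\ge1$. Inserting this into \eqref{key}, we get
$$0\le v(x)+\beta\log(1+|x|)\le\ve\,(2+n|\alpha|)\log(1+|x|)+C_\ve\quad\text{for }|x|\ge1.$$
Since $\ve>0$ is arbitrary, \eqref{asymp} follows. If $p$ is constant, Proposition \ref{poho} gives $\beta=2(1+\alpha)$, which is the same as $\Lambda=\Lambda_1(1+\alpha)$. \hfill$\square$

\begin{rem}
The function $v$ is continuous on all of $\rn$, so $u$ has a continuous representative, for which $u=v+p$ at every point. Indeed, \eqref{key} and \eqref{IL1} give $e^{nv}\in L^q_{\loc}(\rn)$ for all $q<\infty$. As $\alpha>-1$, it follows that $f\in L^q_{\loc}(\rn)$ for some $q>1$. For $x\in B_R$, the contribution of $B_{2R}$ to \eqref{defv} is then continuous because $\log|\cdot|\in L^{q'}_{\loc}(\rn)$, and that of $B_{2R}^c$ is continuous by dominated convergence.
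\end{rem}

\appendix
\section{Appendix}

\subsection{A Pohozaev-type identity}

\begin{prop}\label{poho}
In the notation of Section \ref{secpot}, if $u-v$ is constant then $\beta=2(1+\alpha)$.
\end{prop}

\begin{proof}
By Lemma \ref{lemI}, $f=C|x|^{n\alpha}e^{nv}$ belongs to $W^{1,\infty}_{\loc}(\rn\setminus\{0\})$, and $\nabla f=nf\,(\alpha x/|x|^2+\nabla v)$. Let $X\in C_c^\infty(\rn\setminus\{0\};\rn)$. Expanding $\int\dv(fX)\,dx=0$ and using \eqref{eqv}, we obtain
\begin{equation}\label{virial}
\begin{split}
\int\Big(\frac{\dv X}{n}+\alpha\frac{X\cdot x}{|x|^2}\Big)d\mu
&=\iint\frac{X(x)\cdot(x-y)}{|x-y|^2}\,d\mu(y)\,d\mu(x)\\
&=\frac12\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\mu(y)\,d\mu(x).
\end{split}
\end{equation}
In the second step we exchanged $x$ and $y$. This is allowed because $I$ is bounded on the support of $X$, so the first double integral converges absolutely.

Fix $\eta\in C_c^\infty(\R)$ with $\eta(0)=1$. For $0<\ve\le1$ let $X_\ve(x):=\eta(\ve\log|x|)\,x$, with $X_\ve(0):=0$. These fields are admissible, and
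$$DX_\ve(x)=\eta(\ve\log|x|)\,\mathrm{Id}+\ve\,\eta'(\ve\log|x|)\,\frac{x\otimes x}{|x|^2}.$$
Hence they are Lipschitz on $\rn$ uniformly in $\ve$, so the first and last integrands in \eqref{virial} are uniformly bounded. As $\ve\to0$ we have $X_\ve(x)\to x$ and $\dv X_\ve(x)\to n$ for each $x\neq0$. Since $\mu$ is finite and has no atoms, dominated convergence gives $(1+\alpha)\beta=\frac12\beta^2$. We conclude by dividing by $\beta>0$.
\end{proof}

\subsection{A Liouville-type lemma}\label{secL}

A distribution $h$ on $\rn$ with $\Delta^mh=0$ is smooth by Weyl's lemma. Pizzetti's formula (see e.g.\ \cite{Mar}) states that its average over $\partial B_r$ is
$$\bar h(r)=\sum_{j=0}^{m-1}c_j\,\Delta^jh(0)\,r^{2j},$$
with constants $c_j$ depending only on $j$ and $n$. The next lemma combines arguments from \cite{Mar} and \cite{Hy}.

\begin{lem}\label{liou}
If $\Dn h=0$ in the sense of Definition \ref{sol} and $h^+\in\Ln$, then $h$ agrees almost everywhere with a polynomial of degree at most $n-1$.
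\end{lem}

\begin{proof}
We claim that $h\in\Ln$ and that $\int h\,\Dn\vp\,dx=0$ for all $\vp\in\mathcal S(\rn)$. For odd $n$ this is the definition. For even $n$, Pizzetti's formula gives $|\bar h(r)|\le C(1+r)^{n-2}$. Since $|h|=2h^+-h$, the quantity
$$\int_{B_R}\frac{|h|\,dx}{1+|x|^{2n}}=2\int_{B_R}\frac{h^+\,dx}{1+|x|^{2n}}-|S^{n-1}|\int_0^R\frac{\bar h(r)\,r^{n-1}}{1+r^{2n}}\,dr$$
stays bounded as $R\to\infty$. Thus $h\in\Ln$, and the claim follows from the density of $C_c^\infty(\rn)$ in $\mathcal S(\rn)$.

Every function whose Fourier transform lies in $C_c^\infty(\rn\setminus\{0\})$ has the form $\Dn\vp$ with $\vp\in\mathcal S(\rn)$. So the Fourier transform of the tempered distribution $h$ is supported in $\{0\}$, and $h$ is a polynomial. If its degree is $d\ge0$, then $|h|\ge|x|^d/C$ for large $x$ in some open cone, and $h\in\Ln$ forces $d\le n-1$.
\end{proof}

\subsection{A property of polynomials}

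The following fact is a consequence of \cite[Theorem 3.1]{Gor}. We prove it directly, using the penalization and the eigenvalue problem of \cite{HJ}.

\begin{lem}\label{poly}
A real polynomial $p$ with $p\le C\log(2+|x|)$ on $\rn$ is bounded from above.
\end{lem}

\begin{proof}
Fix a positive even integer $m>\deg p$. For $t\ge2$ let $z=z(t)$ be a maximum point of $p(x)-\frac1{mt}\sum_ix_i^m$, and put $s(t):=p(z(t))$. Comparison with an arbitrary fixed point shows that $s(t)\to\sup p$ as $t\to\infty$. Comparison with the origin gives
$$0\le\sum_iz_i^m\le mt\,\big(p(z)-p(0)\big)\le Ct\,(1+|z|)^{m-1}.$$
Hence $|z|\le Ct$, and the hypothesis yields $p(0)\le s(t)\le C\log t$.

At the maximum point we have $z_i^{m-1}=t\,\partial_ip(z)$ for all $i$. Replacing a factor $x_i^{m-1}$ of a monomial by $t\,\partial_ip(x)$ therefore preserves its value at $z(t)$, and it lowers the degree in $x$. Let $e_1=1,e_2,\dots,e_N$ be the monomials in which every exponent is at most $m-2$. Finitely many such replacements, applied to each product $pe_j$, give
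$$s(t)\,e_j(z)=\sum_{l=1}^NA_{jl}(t)\,e_l(z),\qquad j=1,\dots,N,$$
where the $A_{jl}$ are polynomials in $t$. As $e_1(z)=1$, the number $s(t)$ is an eigenvalue of the matrix $A(t)$. The characteristic polynomial of $A(t)$ is monic, so we can write
$$\det\big(s\,\mathrm{Id}-A(t)\big)=\sum_{j=0}^dt^jP_j(s),$$
with polynomials $P_j$ of degree at most $N$ and $P_d\not\equiv0$. Setting $s=s(t)$ and dividing by $t^d$, we find
$$|P_d(s(t))|\le\frac{C(\log t)^N}{t}\to0\quad\text{as }t\to\infty.$$
A nonzero polynomial in one variable stays away from zero near $+\infty$. Thus $s(t)$ does not tend to $+\infty$, and $\sup p<\infty$.
\end{proof}

\end{document}
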